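\documentclass[12pt,a4paper]{amsart}
\usepackage[text={16cm,24.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rH}{\widetilde{\mathrm H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Triangulations of $d+5$ Points]{Flips Connect the Triangulations of $d+5$ Points in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A \emph{flip} exchanges the two triangulations of a circuit inside a triangulation of a
  point set. The \emph{flip graph} has all triangulations, regular or not, as its nodes and
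  the flips as its edges. This paper proves that the flip graph of $d+5$ points in general
  position in $\RR^d$ is connected, for every $d$.
\end{abstract}

\maketitle

\section{Introduction}

Flips go back to Lawson, who showed that they connect the triangulations of a planar point
set~\cite{Lawson}. Gel$'$fand, Kapranov, and Zelevinsky defined them in all dimensions and
proved that the \emph{regular} triangulations are the vertices of the secondary polytope,
whose edges are flips~\cite{GKZ}. Whether flips also reach the other triangulations is a
central question of the subject; see \cite{DRS} and, for general position,
\cite[Challenge~3]{Ziegler}.

For some point sets every triangulation is regular. Examples are the totally splittable
polytopes, which Herrmann and Joswig classified by means of Gale duality~\cite{HJ}, and all
sets of at most $d+3$ points in $\RR^d$, by a theorem of Lee~\cite{Lee}. Non-regular
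triangulations appear with $d+4$ points. In 2000 Azaola and Santos proved that the flip graph
is still connected in that case~\cite{AS}. In the same year Santos found a disconnected flip
graph~\cite{Santos00}, and he later announced one for $d+11$ points in general position, with
$d=6$~\cite{Santos06}. An example with $d=4$ is given in \cite{Four}. To our knowledge the
bound $d+4$ of Azaola and Santos has not been improved. The closest result is Khoury's recent
connectivity theorem for eight points in $\RR^3$~\cite{Khoury}.

We prove that the flip graph of $d+5$ points in general position is connected in every
dimension (Theorem~\ref{thm:main}). Nothing is assumed about the triangulations. In
particular, they need not be lifting triangulations in the sense of oriented matroid
theory~\cite{Santos02}. Points in special position are not covered.

The argument runs as follows. The affine dependences of $d+5$ points form, up to scaling, a
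$3$-sphere, and the Gale dual cuts it by an arrangement of great $2$-spheres. We show that
each triangulation can be represented by a centrally symmetric surface in this $3$-sphere.
For a regular triangulation a great $2$-sphere will do, and flips happen when the surface
passes over vertices of the arrangement. Now suppose that some component of the flip graph
has no regular member. We choose the simplest surface representing a triangulation in that
component and pull its curves of intersection with the arrangement tight. The outcome is a
polyhedral sphere each of whose vertices is a saddle or flat. Segre's theorem on spherical
curves and Cauchy's sign counting lemma then give a contradiction.

Several ideas are borrowed. Arbitrary triangulations were first described in the Gale dual as
\emph{virtual chambers}~\cite{DHSS}, which are the basis of \cite{AS}. The simplification of
surfaces follows normal surface theory~\cite{Haken}, and the minimization of length is
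modeled on the PL minimal surfaces of Jaco and Rubinstein~\cite{JR}. The last step is a
discrete relative of Almgren's theorem that minimal $2$-spheres in $\Sph^3$ are
equators~\cite{Almgren}.

\section{Flips and Gale Duality}

Let $A=\{a_1,\dots,a_n\}\subset\RR^d$ with $n=d+5$ be in \emph{general position}, so that any
$d+1$ of the points are affinely independent. All triangulations are regular if $d\le1$, and
hence we assume $d\ge2$. A triangulation $T$ of $A$ need not use all points. We regard it as
an abstract simplicial complex on a subset of $[n]$.

The affine dependences of $A$ form a $4$-dimensional subspace of $\RR^n$. Let $\Sph^3$ be its
unit sphere. For $w\in\Sph^3$ the sets $w^+=\{i\mid w_i>0\}$ and $w^-=\{i\mid w_i<0\}$ are
non-empty. The linear forms $b_i\colon w\mapsto w_i$ are a \emph{Gale dual} of $A$, and any
four of them are linearly independent. We call the great spheres $H_i=\{w_i=0\}$ the
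\emph{planes} and the great circles $H_i\cap H_j$ the \emph{lines}. The planes decompose
$\Sph^3$ into \emph{vertices}, \emph{edges}, \emph{faces}, and \emph{cells}, of dimensions
$0$, $1$, $2$, and $3$. Each closed cell is a simple spherical polytope in an open
hemisphere. For $I\subseteq[n]$ put
\[
K_I \ := \ \{w\in\Sph^3\mid w_i\ge0\text{ for all }i\in I\}\,.
\]
If $1\le|I|\le3$ then $K_I$ is a ball which contains a pair of antipodal points.

A vertex $u$ is a circuit of $A$, and its \emph{zero set} $\tau=[n]\setminus(u^+\cup u^-)$ has
three elements. Suppose that $T$ contains the simplices $[n]\setminus(\tau\cup k)$ for all
$k\in u^-$. The \emph{flip at $u$} replaces them by the simplices $[n]\setminus(\tau\cup k)$
with $k\in u^+$. In general position all flips are of this form.

The \emph{core} of $T$ is
\[
V(T) \ := \ \{w\in\Sph^3\mid w^+\in T\} \ = \ \bigcup_\sigma -K_\sigma\,,
\]
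where $\sigma$ ranges over the complements of the maximal simplices of $T$. It is a union of
closed cells. It is disjoint from $-V(T)$, since disjoint simplices of $T$ have disjoint
convex hulls. Moreover,
\begin{equation}\label{eq:octant}
  \text{a vertex $u\in V(T)$ with zero set $\tau$ has a neighborhood in $-K_\tau$ which lies in $V(T)$.}
\end{equation}

\begin{lemma}\label{lem:core}
  If $|I|\le3$ then $V(T)\cap K_I$ is contractible.
\end{lemma}

\begin{proof}
  Let $X$ be the set of non-negative vectors $x\in\RR^n$ with coordinate sum one whose support
  avoids $I$ and is not in $T$. As $[n]\setminus I\notin T$, this set is star-shaped with
  respect to any point with support $[n]\setminus I$. Let $s(x)\in\RR^n$ be the vector of
  barycentric coordinates of $\sum x_ia_i$ in $T$. Normalizing $s(x)-x$ gives a continuous map
  $X\to V(T)\cap K_I$. It has a continuous right inverse, which sends $w$ to its normalized
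  negative part. So $V(T)\cap K_I$ is a retract of $X$.
\end{proof}

\begin{lemma}\label{lem:tip}
  Let $u\in V(T)$ be a vertex with zero set $\tau$ such that $V(T)$ does not contain two
  opposite edges at $u$. Then $T$ admits the flip at $u$. The new core does not contain $u$,
  and all points added to the core lie in $-K_\tau$.
\end{lemma}

\begin{proof}
  Let $\sigma$ be the complement of a maximal simplex containing $u^+$. If
  $k\in\tau\setminus\sigma$ then $-K_\sigma$ contains both edges at $u$ which leave $H_k$.
  Hence $\sigma=\tau\cup k$ for some $k\in u^-$. The relative interior of the simplex $u^+$
  lies in the interior of the convex hull of the circuit, and the maximal simplices containing
  $u^+$ cover a neighborhood of it. So every $k\in u^-$ occurs, and the flip is possible. It
  removes $u^+$ from $T$ and adds the sets $-K_{\tau\cup k}$ with $k\in u^+$ to the core.
\end{proof}

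\begin{lemma}\label{lem:peel}
  Let $Y$ be a union of components of $V(T)\cap-K_j$ which lies in an open hemisphere. Then a
  sequence of flips leads from $T$ to a triangulation $T'$ with
  \[
  V(T')\cap-K_j \ \subseteq \ (V(T)\cap-K_j)\setminus Y\,.
  \]
  Each of these flips is at a vertex $u\in Y$ with $u_j<0$ whose zero set $\tau$ satisfies
  $-K_{\tau\cup j}\subseteq V(T)$.
\end{lemma}

\begin{proof}
  Let $h$ be a linear form which is positive on $Y\ne\emptyset$. In the affine chart $h=1$
  choose an extreme point $u$ of the convex hull of $Y$ which minimizes $b_j$. This is a
  vertex, and $u_j<0$ by \eqref{eq:octant}. The edges of $V(T)$ at $u$ therefore lie in $Y$,
  and Lemma~\ref{lem:tip} applies. Since $j\in u^-$, the set $-K_{\tau\cup j}$ is in the core
  before the flip. So the part of the core in $-K_j$ loses $u$ and gains nothing. Repeat this
  with what is left of $Y$.
\end{proof}

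\begin{corollary}\label{cor:circle}
  If $V(T)$ misses a great circle contained in some plane $H_j$ then flips lead from $T$ to a
  regular triangulation.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:core} and the Mayer--Vietoris sequence, each component $Y$ of
  $V(T)\cap-K_j$ meets $H_j$ in a connected set. So some linear form $h$ is positive on
  $Y\cap H_j$, and $h-Cb_j$ is positive on $Y$ for large $C$. Lemma~\ref{lem:peel} removes
  these components one after the other. In the end every maximal simplex contains $j$. The
  boundary of $\conv A$ is simplicial, so this is the pulling triangulation at $a_j$, which is
  regular~\cite{Lee}.
\end{proof}

We now enclose the core by a surface. All submanifolds are piecewise linear, and collars and
regular neighborhoods are chosen compatibly with the planes. Homology has rational
coefficients, and connected sets are non-empty. A \emph{body} is a compact $3$-dimensional
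submanifold $M\subset\Sph^3$ whose boundary misses the vertices and is transverse to the lines
and planes. We write $M^c$ for the closure of its complement. If $M$ is acyclic then so is
$M^c$, and $\partial M$ is a $2$-sphere.

\begin{lemma}\label{lem:duality}
  Let $M$ be a body, let $1\le|I|\le3$, and suppose that $M\cap K_J$ is acyclic for all
  $J\subsetneq I$, including $J=\emptyset$. Then
  \[
  \rH_k(M\cap K_I) \ \cong \ \rH^{\,2-|I|-k}(M^c\cap-K_I)\qquad\text{for all }k\,.
  \]
\end{lemma}

\begin{proof}
  By Mayer--Vietoris the left side is $\rH_{k+|I|-1}(X)$, where $X=\bigcup_{i\in I}M\cap K_i$.
  The complement of $X$ is homotopy equivalent to $M^c\cup-K_I$. Alexander duality turns the
  group into $\rH^{\,3-|I|-k}(M^c\cup-K_I)$. Since $M^c$ and $-K_I$ are acyclic,
  Mayer--Vietoris gives the right side.
\end{proof}

We call an acyclic body $U$ \emph{adapted} to $T$ if
\[
U^c=-U\,,\qquad V(T)\subset\interior U\,,\qquad\text{and}\qquad
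U\cap K_I\text{ is connected for }|I|\le2\,.
\]
In this case $U^c\cap-K_I=-(U\cap K_I)$, and this set is non-empty for $|I|\le3$. Applying
Lemma~\ref{lem:duality} for $|I|=1,2,3$ in turn shows that
\begin{equation}\label{eq:acyclic}
  U\cap K_I\text{ is acyclic for }|I|\le3\,.
\end{equation}

\begin{example}
  If $T$ is induced by generic heights $\omega_1,\dots,\omega_n$ then the hemisphere
  $\sum\omega_iw_i\le0$ is adapted to $T$. Its boundary meets each line in one pair of
  antipodal points. The boundary of a general adapted body may meet a line many times.
\end{example}

\begin{proposition}\label{prop:exists}
  Every triangulation has an adapted body.
\end{proposition}

\begin{proof}
  Let $M$ be a regular neighborhood of $V(T)$ which is disjoint from $-M$, and put $W=-M^c$.
  Then $M\subset W$. For $|I|\le3$ the sets $M\cap K_I$ and $W\cap K_I$ are acyclic, by
  Lemmas~\ref{lem:core} and~\ref{lem:duality}. Let $K'$ be a generic hemisphere close to
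  $K_1$. Its boundary is a graph in a collar of $H_1$. So for $|I|\le2$ the sets
  $M\cap K'\cap K_I$ and $W\cap K'\cap K_I$ are homotopy equivalent to $M\cap K_{I\cup1}$ and
  $W\cap K_{I\cup1}$, respectively.

  The body $U=M\cup(W\cap K')$ satisfies $U^c=-U$. For $|I|\le2$ the set $U\cap K_I$ is the
  union of the acyclic sets $M\cap K_I$ and $W\cap K'\cap K_I$, whose intersection
  $M\cap K'\cap K_I$ is acyclic. Hence $U$ is adapted to $T$.
\end{proof}

The points in which $\partial M$ meets the lines are its \emph{crossings}. Its intersection
with a face consists of \emph{arcs} and \emph{circles}. The \emph{complexity} $\kappa(M)$ is
the pair formed by the number of crossings and the number of circles. Complexities are
compared lexicographically. The sets $\pm K_I$ with $1\le|I|\le2$ are called \emph{test
sets}. The next two lemmas describe how we simplify an adapted body $U$.

\begin{lemma}\label{lem:shave}
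  Let $M\subseteq U$ be a body, and let $R$ be a component of $M\cap K_j$ or of $M\cap-K_j$
  which meets $H_j$. Remove $R$ from $M$, together with a thin collar on the other side of
  $H_j$. Let the body $M_1$ be a union of components of what remains. Then
  $\kappa(M_1)<\kappa(M)$, and for each test set $K$ every component of $M_1^c\cap K$ meets
  $M^c$.
\end{lemma}

\begin{proof}
  A new crossing arises only next to a vertex in $R\cap H_j$, on the line which leaves $H_j$
  there. This line runs into $R$. The antipodal vertex is not in $U$, so the line leaves $R$
  through a crossing, which is removed. Distinct vertices give distinct crossings. In addition,
  all crossings on the boundary of $R\cap H_j$ are removed. Suppose that there are none. The
  union of the lines in $H_j$ is connected and not contained in $U$, so $R\cap H_j$ lies in
  open faces. Then at least one circle is removed and none is created. In both cases $\kappa$
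  decreases.

  Let $K'$ be the hemisphere $\pm K_j$ in question, enlarged by the collar. Suppose that a
  component $Q$ of $M_1^c\cap K$ misses $M^c$. Then $Q\subset\interior U$, so $Q$ contains no
  antipodal pair. The set $Q\cap K'$ is open and closed in $K\cap K'$, which is connected and
  contains an antipodal pair. Hence $Q$ misses $K'$. But then $Q$ lies in the discarded
  components and is open and closed in $K$, which is impossible for the same reason.
\end{proof}

\begin{lemma}\label{lem:symm}
  Let $M\subseteq U$ be an acyclic body such that the closure $R$ of $U\setminus M$ lies
  strictly on one side of some plane $H_m$. Suppose that $M\cap K_I$ and $M^c\cap-K_I$ are
  connected for $|I|\le2$. Then the \emph{symmetrization} $U'=M\cup-R$ is adapted to each
  triangulation whose core lies in its interior, and $\kappa(U')=2\kappa(M)-\kappa(U)$.
\end{lemma}

\begin{proof}
  The set $U'$ agrees with $M$ on one side of $H_m$ and with $-M^c=U\cup-R$ on the other. So it
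  is a body with $U'^c=-U'$ and the stated complexity. By excision the pair $(U',M)$ has the
  same homology as $(-M^c,U)$, whence $U'$ is acyclic. The set $(U\cup-R)\cap K_I$ is
  connected, so each component of $-R\cap K_I$ meets $U$. It does so in $M$, as
  $R\cap-R=\emptyset$. Thus $U'\cap K_I$ is connected.
\end{proof}

\section{Connectivity of the Flip Graph}

This section proves the following result.

\begin{theorem}\label{thm:main}
  Any two triangulations of a set of $d+5$ points in general position in $\RR^d$ are connected
  by a sequence of flips.
\end{theorem}

Fix a component $\cC$ of the flip graph. Among the bodies adapted to members of $\cC$ we call
those of least complexity \emph{minimal}, and we use the same word for their boundaries. They
exist by Proposition~\ref{prop:exists}. Below, $U$ is a minimal body adapted to $T\in\cC$,
and we write $S=\partial U$ and $V=V(T)$. As $V\subset\interior U$ is a union of closed cells,
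it is disjoint from each open edge, face, or cell which meets $S$.

\begin{lemma}\label{lem:nobump}
  Each component of $U\cap-K_j$ meets every plane. Hence so does each component of
  $-U\cap K_j$.
\end{lemma}

\begin{proof}
  Suppose that a component $Y$ misses $H_m$. Apply Lemma~\ref{lem:peel} to $V\cap Y$. This
  gives $T'\in\cC$ whose core misses $Y$. Consider one of the flips, at $u\in Y$ with zero set
  $\tau$. The set $U\cap K_\tau$ is connected by \eqref{eq:acyclic}, and it contains $u$. It
  misses $K_j$, because $-K_{\tau\cup j}\subseteq V\subset\interior U$. So
  $U\cap K_\tau\subseteq Y\setminus H_j$. The points which the flip adds to the core lie in
  $-K_\tau$, and therefore
  \[
  V(T') \ \subseteq \ \interior U\cup-(Y\setminus H_j) \ \subseteq \ \interior(U\cup-Y)\,.
  \]

  Remove $Y$ from $U$, together with a collar thin enough to miss $V(T')$ and $H_m$. Call the
  result $M$. The homology of the pair $(U,U\cap K_j)$ vanishes, and it is a direct sum over
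  the components of $U\cap-K_j$. So $M$ is acyclic. Let $|I|\le2$. The sets $U\cap K_I$ and
  $U\cap K_{I\cup j}$ are connected, and $Y\cap K_I$ meets the rest of the former only in the
  latter. Hence $M\cap K_I$ is connected. By Lemma~\ref{lem:shave} so is $M^c\cap-K_I$, and
  $\kappa(M)<\kappa(U)$. The symmetrization of $M$ is adapted to $T'$, which contradicts
  minimality.
\end{proof}

The usual simplifications of a surface may disconnect the sets $U\cap K_I$. The next
proposition shows that this damage can be repaired without raising the complexity.

\begin{proposition}\label{prop:prune}
  Let $M\subseteq U$ be an acyclic body with $V\subset\interior M$ such that
  \begin{enumerate}
  \item[(a)] the closure of $U\setminus M$ misses $K_m$ for some $m$, and
  \item[(b)] for each test set $K$, every component of $M^c\cap K$ meets $-U$.
  \end{enumerate}
  Then $\kappa(M)\ge\kappa(U)$. If equality holds then the symmetrization of $M$ is minimal.
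\end{proposition}

\begin{proof}
  By (b) the sets $M^c\cap-K_I$ with $|I|\le2$ are connected. Suppose first that all sets
  $M\cap K_j$ are connected. For $|I|=2$ the set $M\cap K_I$ is non-empty by
  Lemma~\ref{lem:core}. So Lemma~\ref{lem:duality} shows that $M\cap K_I$ is acyclic for
  $|I|=1$ and then for $|I|=2$. Both claims now follow from Lemma~\ref{lem:symm}.

  It remains to show that, if some $M\cap K_j$ is disconnected, there is a body $M_1$ of
  smaller complexity which satisfies the hypotheses. Induction then gives
  $\kappa(M)>\kappa(U)$. Since $V\cap K_j$ is connected, some component $R$ of $M\cap K_j$
  misses $V$. The set $M\cap K_{\{j,m\}}=U\cap K_{\{j,m\}}$ is connected and meets $V$, so $R$
  misses $K_m$. Remove $R$ and a thin collar, call the remaining body $M'$, and let $M_1$ be
  the component of $M'$ which contains $V$. It contains the connected set $U\cap K_m$, so (a)
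  holds. Lemma~\ref{lem:shave} gives (b) and $\kappa(M_1)<\kappa(M)$.

  To see that $M_1$ is acyclic we use excision, and Alexander duality in the $3$-sphere
  $K_j/H_j$. They give $\rH_2(M')=0$ and
  \[
  \rH_1(M') \ \cong \ \mathrm H_2(R,R\cap H_j) \ \cong \ \rH^0(K_j\setminus R)\,.
  \]
  One component of $K_j\setminus R$ contains $K_{\{j,m\}}$. The closure of any other component
  would contain a component of $M^c\cap K_j$ which misses $K_m$. By (b) the latter would contain
  a component of $-U\cap K_j$, contrary to Lemma~\ref{lem:nobump}. Hence $\rH_1(M')=0$.
\end{proof}

The components of the intersection of $S$ with a closed cell are the \emph{pieces} of $S$. An
arc is \emph{returning} if both its ends lie on the same edge. Let $\alpha$ be a path in an
open face which joins two distinct arcs of one piece and is otherwise disjoint from $S$. If all
pieces are discs then $\alpha$ and a path in that piece bound a disc $\beta$ whose interior
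misses $S$. The \emph{face move} along $\alpha$ pushes $S$ across $\beta$ and $-\beta$. It
reconnects the two arcs along $\alpha$, does the same with their antipodes, and changes no
other arc.

\begin{corollary}\label{cor:normal}
  A minimal surface has no circles and no returning arcs. Its pieces are discs, and no piece
  has two crossings on one edge. Face moves preserve minimality.
\end{corollary}

\begin{proof}
  If there is a circle, let $\beta$ be the disc bounded by an innermost one in its face. If
  there is none but some piece is not a disc, consider the boundary curves of all such pieces
  in its cell. An innermost one gives a disc $\beta$ in the open cell such that
  $\beta\cap S=\partial\beta$ has crossings on both of its sides in $S$. In either case we may
  assume $\beta\subset U$, by symmetry. Remove a thin neighborhood of $\beta$ from $U$, and let
  $M$ be the part which contains $V$. Then $M$ is acyclic and $\kappa(M)<\kappa(U)$. Choose $m$
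  with $b_m<0$ on $\beta$. The set $U\cap K_m$ is connected and meets $V$, which gives (a). The
  new part of $\partial M$ is a disc in an open cell. A component of $M^c\cap K$ which meets
  this disc contains its boundary, which lies in $-U$. A component which meets neither the disc
  nor $-U$ would be all of $K$, which is impossible. So (b) holds, and
  Proposition~\ref{prop:prune} gives a contradiction.

  Next let $\beta$ be the disc of a face move, or the disc which an innermost returning arc
  cuts off its face. Again assume $\beta\subset U$. Removing a thin neighborhood $N$ of $\beta$
  leaves an acyclic body $M$. The set $N$ lies in the open star of a face or an edge, so (a)
  holds. Each non-empty set $N\cap K$ is connected and meets $S$, so (b) holds. For a returning
  arc $\kappa(M)<\kappa(U)$, which is impossible. For a face move $\kappa(M)=\kappa(U)$, so the
  result is minimal.

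  Finally, the boundary curves of the pieces in a cell are disjoint and separate the boundary
  of the cell. If one piece has two crossings on an edge then some piece has two consecutive
  ones. A face move alongside the edge then creates a returning arc.
\end{proof}

A \emph{triangle at $u$} is a piece with three crossings, one on each edge of its cell at the
vertex $u$. It is \emph{innermost} if these are the crossings nearest to $u$. The
\emph{triangle move} pushes an innermost triangle across $u$ into the opposite cell, and does
the same at $-u$. The three crossings slide past $u$ along their lines.

\begin{lemma}\label{lem:triangle}
  Triangle moves preserve minimality.
\end{lemma}

\begin{proof}
  During the move the surface stays transverse to all lines and planes. So the sets $U\cap K_I$
  with $|I|\le2$ keep their topology, and $\kappa$ does not change. We must find a member of
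  $\cC$ whose core lies in the interior of the new body. Let $\Theta$ be the tetrahedron
  between the triangle and $u$. We may assume $\Theta\subset U$. The move removes a small
  neighborhood of $\Theta$ from $U$ and adds its antipode. The core $V$ meets $\Theta$ at most
  in $u$. If $u\notin V$ we keep $T$.

  Let $u\in V$, with zero set $\tau$. On each line through $u$ one of the two edges at $u$ has
  a crossing, so we may flip at $u$ by Lemma~\ref{lem:tip}. By \eqref{eq:octant} we have
  $\Theta\subset K_\tau$. Since $U\cap K_\tau$ is connected, it equals $\Theta$. Thus
  $-K_\tau\subset\interior U\cup-\Theta$, and $-K_\tau$ meets $\Theta$ only in $u$. The new
  core lies in $V\cup-K_\tau$ and misses $u$. So it lies in the interior of the new body.
\end{proof}

A \emph{corner arc at $u$} is an arc whose ends lie on two edges with common endpoint $u$.
Arcs are disjoint and never returning, and this has the following consequence.
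\begin{equation}\label{eq:trap}
  \parbox{0.85\textwidth}{If a crossing $p$ has a corner arc at $u$ in some face then so does
  each crossing between $p$ and $u$.}
\end{equation}

\begin{lemma}\label{lem:corner}
  Let $p$ be a crossing of a minimal surface which has a corner arc at $u$ in each of its two
  planes. Then it has only one in each plane. If $p$ is the crossing nearest to $u$ on its edge
  then these two arcs belong to an innermost triangle, after at most one face move in the third
  plane through $u$.
\end{lemma}

\begin{proof}
  By \eqref{eq:trap} we may assume that $p$ is nearest to $u$. Choose a corner arc in each
  plane. They belong to one piece, and their other ends $q$ and $q'$ are also nearest to $u$.
  If $q$ and $q'$ are not joined by an arc in the third plane, a face move close to the two
  edges joins them. Now apply the triangle move. A second corner arc at $p$, say in the plane
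  of $pq$, ends on the edge opposite to that of $q$. The move would turn it into a returning
  arc.
\end{proof}

We turn to the metric part of the proof. A \emph{placement} of a minimal surface assigns to
each crossing a point of the closed edge on which it lies. It has to commute with the antipodal
map and to preserve weakly the order of the crossings on each edge. Each arc becomes a geodesic
segment, and $S\cap H_j$ becomes a family $\gamma_j$ of closed polygonal paths. Consecutive
crossings which are placed at the same point count as one point of the path.

A linear form $y$ \emph{touches} $\gamma_j$ if it vanishes on a segment of positive length, or
if it vanishes at a point of a path without changing sign there. The placement is
\emph{transverse} if $b_i$ does not touch $\gamma_j$ for $i\ne j$. It is
\emph{$\rho$-transverse} if the same holds for all $y$ with $\|y-b_i\|<\rho$.

\begin{lemma}\label{lem:nodes}
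  In a transverse placement, each crossing placed at a vertex $u$ belongs to a triangle which
  is \emph{collapsed}, that is, placed entirely at $u$. The collapsed triangles at $u$ lie in
  two opposite cells. Triangle moves bring all of them into either of these cells without
  changing the paths $\gamma_j$.
\end{lemma}

\begin{proof}
  Let $p$ be placed at $u$. Both paths through $p$ cross the third plane through $u$ at this
  point. So $p$ has an arc of length zero in each of its planes, and these are corner arcs at
  $u$. Suppose that $p$ is nearest to $u$, and let $q$ and $q'$ be the other ends of these arcs.
  Since $q$ is placed at $u$, it has a corner arc in the third plane. This arc lies in the face
  between the edges of $q$ and $q'$. Otherwise, forming the triangle of Lemma~\ref{lem:corner}
  would give $q$ two corner arcs in that plane. By \eqref{eq:trap} the arc ends at $q'$, so $p$
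  lies in a collapsed triangle. After moving this triangle across $u$ the argument applies to
  the next crossing.

  Two cells at $u$ which are neither equal nor opposite share an edge. If both contained
  triangles at $u$ then the nearest crossing on that edge would have three corner arcs,
  contrary to Lemma~\ref{lem:corner}. The last claim follows by moving the triangles one at a
  time.
\end{proof}

The \emph{nodes} of a transverse placement are the crossings placed in open edges and the
collapsed triangles. Distinct nodes may have the same position. The \emph{arms} of a node are
the unit tangent vectors of the segments of positive length which leave it. A crossing in an
open edge has four arms, one in each adjacent open face. A collapsed triangle has six. If $O$
is the positive octant in local coordinates $x_1,x_2,x_3$ and the triangle lies in $\pm O$,
there is one arm in each open quadrant $x_a>0>x_b$, $x_c=0$.

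\begin{lemma}\label{lem:straight}
  If a transverse placement has a straight subpath of length at least $\pi$ then $\cC$ contains
  a regular triangulation.
\end{lemma}

\begin{proof}
  The subpath and its antipode cover a great circle $\ell$ in some plane $H_j$. Tilt $\ell$
  slightly within $H_j$ to a great circle $\ell'$ which misses all vertices. At each vertex on
  $\ell$ there are collapsed triangles, and $\ell'$ cuts the corner of one of the two cells of
  Lemma~\ref{lem:nodes}. Move the triangles into that cell. The resulting minimal surface meets
  every open edge and face which $\ell'$ meets. So $\ell'$ misses the corresponding core, and
  Corollary~\ref{cor:circle} applies.
\end{proof}

Until the proof of Theorem~\ref{thm:main} we assume that \emph{$\cC$ contains no regular
triangulation}. Thus all straight subpaths in transverse placements are shorter than $\pi$.

Fix a placement $P_*$ which puts the crossings at distinct points of the open edges. Choose
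$r>0$ so small that $P_*$ is $2r$-transverse and that each form in
$B_i=\{y\mid\|y-b_i\|<2r\}$ has the sign of $b_i$ at all vertices outside $H_i$. Given a
placement $P$ of any minimal surface, let $n_{ij}$ be the number of crossings on
$H_i\cap H_j$, and let $s_j(y)$ be the number of sign changes of $y$ along $\gamma_j$. If $P$
is $\rho$-transverse then $s_j(y)=n_{ij}$ for $\|y-b_i\|<\rho$. The \emph{excess}
\[
E(P) \ := \ \sum_{i\ne j}\,\int_{B_i}\max\{s_j(y)-n_{ij},\,0\}\,dy
\]
depends continuously on $P$, and $E(P_*)=0$. The excess only detects additional sign changes.
The next lemma shows that minimality prevents the loss of sign changes.

\begin{lemma}\label{lem:margin}
  A transverse placement $P$ with $E(P)=0$ is $2r$-transverse.
\end{lemma}

\begin{proof}
  Fix $i$. Let $G$ be the graph on the crossings outside $H_i$ in which two crossings are
  neighbors if they are consecutive on some $S\cap H_j$, $j\ne i$, once the crossings on $H_i$
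  are skipped. There are no returning arcs. So exactly one crossing is skipped between neighbors
  on opposite sides of $H_i$, and none otherwise. Neighbors never have equal or antipodal
  positions in $P$. Call $y\in B_i$ \emph{generic} if it vanishes at no node. A generic form
  gives each crossing the sign which it takes at its position in $P$. Let $g_j(y)$ count the
  edges of $G$ in $H_j$ whose ends get opposite signs. As $E(P)=0$, we have
  $g_j(y)\le s_j(y)\le n_{ij}$.

  We claim that for each generic $y$ there is a minimal surface $S_y$ in which the crossings of
  $G$ lie on the sides of $H_i$ given by these signs. It will arise from $S$ by face moves in
  $H_i$ and triangle moves at vertices on $H_i$, which change neither $G$ nor $n_{ij}$. The
  claim implies
  \begin{equation}\label{eq:equal}
    g_j(y) \ = \ s_j(y) \ = \ n_{ij}\,.
  \end{equation}
  For $y$ close to $b_i$ the claim follows from Lemma~\ref{lem:nodes}. Now move $y$ along a
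  generic path in $B_i$, and consider a moment at which its zero set passes the position $x$ of
  some crossings of $G$, together with $-x$. By the choice of $r$, these crossings lie in $S_y$
  on an edge with an endpoint $u\in H_i$. The order along their line has been preserved, so they
  are the crossings nearest to $u$. We treat them one by one, starting with the nearest one,
  $p$.

  The neighbors of $p$ with the opposite sign correspond to the corner arcs of $p$ at $u$.
  Suppose that there is none in one of its planes, $H_j$. By \eqref{eq:trap} the same holds for
  the crossings at $x$ which remain to be treated. Passing $x$ then raises $g_j$ above
  $n_{ij}$, which is impossible. So Lemma~\ref{lem:corner} applies and shows that
  \begin{equation}\label{eq:mixed}
    \text{$p$ has one positive and one negative neighbor in each of its planes.}
  \end{equation}
  It also allows us to carry $p$ across $H_i$ by a triangle move. This proves the claim.

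  Finally suppose that $y\in B_i$ touches $\gamma_j$. If $y$ vanishes on a straight subpath, we
  tilt it slightly about an end of a maximal such subpath. Thus we may assume that $y$ vanishes
  at a node $v$ and has the same sign, say positive, at the two adjacent nodes of the path. We
  may also assume that it vanishes at no position of a node other than $\pm v$. Let $y'$ be a
  nearby generic form with $y'(v)<0$. If $v$ contains no crossing of $G$ then it lies between
  two positive neighbors in $G$. If $v$ contains a crossing $p$ of $G$ then by \eqref{eq:mixed}
  this has a negative neighbor in $H_j$, and a positive node lies between the two. In both cases
  $s_j(y')\ge g_j(y')+2$, which contradicts \eqref{eq:equal}.
\end{proof}

We call a transverse placement \emph{taut} if the arms of each node positively span a linear
subspace of the tangent space.

\begin{proposition}\label{prop:taut}
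  Some minimal surface has a taut placement.
\end{proposition}

\begin{proof}
  There are finitely many combinatorial types of minimal surfaces. If a form touches a path then
  each nearby path is touched by a nearby form. Hence the $r$-transverse placements of all
  minimal surfaces form a compact space. For $\varepsilon>0$ let $P_\varepsilon$ minimize
  $E+\varepsilon L$ on this space, where $L$ is the total length of the paths. Then
  $E(P_\varepsilon)\le\varepsilon L(P_*)$. Along some sequence $\varepsilon\to0$ the type is
  constant and $P_\varepsilon$ converges to a placement $P_0$ of excess zero. By
  Lemma~\ref{lem:margin} it is $2r$-transverse. Fix $\varepsilon$ such that $P=P_\varepsilon$ is
  sufficiently close to $P_0$. We will show that $P$ is taut.

  Call an arc \emph{long} if it has positive length in $P_0$. At each crossing at least one of
  the two arcs in each plane is long, and the six arcs leaving a collapsed triangle of $P$ are
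  long. We use two consequences of the proximity to $P_0$, for $i\ne j$. First, there is
  $\eta>0$ such that no $y$ with $\|y-b_i\|\le r$ satisfies $|y|<\eta$ on an entire long arc of
  $\gamma_j$. Second, a placement whose paths are close to those of $P$ is $r$-transverse as
  soon as $s_j(y)\le n_{ij}$ for almost all such $y$. Indeed, the zeros of $y$ on $\gamma_j$
  lie in $n_{ij}$ short subpaths, each with opposite signs at its ends. If $y$ touched one of
  them then an open set of nearby forms would have three sign changes there.

  Suppose that $P$ is not taut at the node $v$. Then some linear function $f$ on the tangent
  space is non-negative on all arms and positive on at least one. If $v$ is a single crossing
  then $f$ does not vanish on its line, since each of the two planes has arms on both sides of
  the line. If $v$ is a collapsed triangle, the position of the six arms forces $f$ to have the
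  same non-zero sign on the three edges of $O$. In that case we move all collapsed triangles at
  this vertex into the cell on which $f$ is positive. Now replace $v$ by the node with the same
  position which comes last in the direction of increasing $f$. As arcs do not cross, $f$ has
  the same property for the arms of this node.

  For each crossing in $v$ let $\xi$ be the tangent vector of its line with $f(\xi)=1$. Move the
  crossing to the normalization of $v+\delta\xi$ for small $\delta>0$, and move its antipode
  accordingly. This gives a placement $P'$. Consider one of the paths through $v$, with arms $e$
  and $e'$. Its crossings in $v$ move in directions $\xi$ and $\xi'$, where $\xi=\xi'$ for a
  single crossing. The vectors $e,\xi,\xi',e'$ lie in this order in the half-plane $f\ge0$. Let
  $t$ be the unit vector with $f(t)=0$ on the side of $e$. The derivative of the length of the
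  path at $\delta=0$ is
  \[
  -\langle\xi,e\rangle+\|\xi-\xi'\|-\langle\xi',e'\rangle
  \ = \ \langle\xi,t-e\rangle+\langle\xi',-t-e'\rangle\,.
  \]
  Both terms on the right are non-positive, and both vanish only if $f(e)=f(e')=0$. So $L$
  decreases at least linearly in $\delta$.

  Next suppose that the number of sign changes of $y\in B_i$ along this path increases. Then
  $y(v)=O(\delta)$. We claim that $y(e)=O(\delta)$ or $y(e')=O(\delta)$. Otherwise $y$ has the
  signs of $y(e)$ and $y(e')$ at the two adjacent nodes. If these signs differ, the new subpath
  has only one sign change, since $\xi-\xi'$ is a non-negative combination of $e$ and $-e'$. If
  both are positive, say, then $y(\xi)$ and $y(\xi')$ are positive, and no sign change is
  created. This proves the claim. So the forms in question have measure $O(\delta^2)$, and
  $E(P')\le E(P)+O(\delta^2)$.

  Each of these forms is $O(\delta)$ on a long arc. This is clear for a collapsed triangle. It
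  is also clear for a single crossing at which the path is straight, because then $e'=-e$. If
  the path bends at a single crossing, the new position is a positive combination of $v$ and the
  two adjacent nodes, and no form gains sign changes. So for small $\delta$ no form with
  $\|y-b_i\|\le r$ gains sign changes, and $P'$ is $r$-transverse. But $E+\varepsilon L$ is
  smaller at $P'$ than at $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The regular triangulations are connected by flips \cite[Chapter~7]{GKZ}. Suppose that a
  component $\cC$ of the flip graph contains none of them. Proposition~\ref{prop:taut} gives a
  taut placement, and by Lemma~\ref{lem:straight} all its straight subpaths are shorter than
  $\pi$. This contradicts Proposition~\ref{prop:rigid} below.
\end{proof}

The remaining step rests on three classical results. \emph{Rado's theorem}~\cite{Rado} says
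that finitely many sets of vectors have linearly independent representatives if the union of
any $k$ of them has rank at least $k$. \emph{Cauchy's lemma}~\cite{AZ} concerns a simple plane
graph with at least one edge whose edges carry signs. It says that there is a non-isolated
vertex around which the signs change at most twice. \emph{Segre's theorem}, in the polygonal
form of Pacitti Gentil and Craizer~\cite{PC}, concerns a simple closed polygon on $\Sph^2$
which lies in no closed hemisphere and has no three corners on a great circle. It says that
the polygon changes between left and right turns at least four times.

The condition on three corners can be dropped if straight corners are ignored. To see this,
replace each maximal straight side by a nearby arc of a small circle which turns in the same
direction as the preceding corner. Then inscribe a fine generic polygon. This keeps the other
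hypotheses and the number of changes.

\begin{proposition}\label{prop:rigid}
  Each taut placement has a straight subpath of length at least $\pi$.
\end{proposition}

\begin{proof}
  Suppose that there is none. We first span a polyhedral sphere. Consider a piece which is not a
  collapsed triangle. No two of its nodes lie on a common closed edge. Otherwise, after moving
  the collapsed triangles at the ends of this edge into suitable cells, the piece would have two
  crossings on it, contrary to Corollary~\ref{cor:normal}. So the boundary of the piece is
  placed as a simple closed polygon on the boundary of its cell, and it is not contained in a
  face. We cone this polygon from a positive combination of all its nodes. This \emph{apex}
  lies in the open cell.

  The result is a triangulated $2$-sphere $\Delta$ with a map to $\Sph^3$. Its vertices are the
  nodes and the apices. The map need not be injective, but the link of each vertex is a simple
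  closed polygon in the unit tangent sphere. For an apex this follows by radial projection. For
  a node it holds since the link passes once through each of four or six distinct cells. In
  particular, the graph of $\Delta$ is simple.

  Call a node \emph{strict} if its arms positively span the tangent space, and \emph{flat}
  otherwise. The arms of a flat node span a $2$-dimensional subspace which is not tangent to any
  of its planes. So each path through a flat node $v$ is straight there, and
  $v=\lambda q+\mu q'$ for the adjacent nodes $q,q'$ and some $\lambda,\mu>0$. There is a strict
  node, since otherwise we would have a closed straight path. For real functions $\varphi$ on
  the nodes consider the equations
  \begin{equation}\label{eq:linear}
    \varphi(v) \ = \ \lambda\varphi(q)+\mu\varphi(q')\,,
  \end{equation}
  one for each flat node $v$ and each path through it.

  We claim that one equation can be chosen for each flat node such that the chosen equations are
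  linearly independent. If not, Rado's theorem gives a set $F$ of flat nodes whose equations
  have rank less than $|F|$. So all of these equations have a common solution $\varphi\ne0$
  supported on $F$. Let $\varphi(v)>0$, say. Follow a path from $v$ in both directions up to the
  first nodes with $\varphi\le0$. All nodes in between belong to $F$, so this subpath is
  straight, and in particular it cannot close up. At its nodes $\varphi$ agrees with a linear
  form. This form is positive at $v$ and non-positive at both ends, so the subpath has length at
  least $\pi$. This contradiction proves the claim.

  Add for each apex the equation which expresses it by its nodes. The system remains linearly
  independent, and the four coordinate functions of the map solve it. Now give a small positive
  coefficient to each neighbor in $\Delta$ which does not yet occur in the equation of a vertex.
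  The solution space of a linearly independent system depends continuously on the coefficients.
  Hence, after a small perturbation of the map, each flat node and each apex is a positive
  combination of all its neighbors. The links are still simple, and the strict nodes are still
  strict. So each link now either is a great circle or lies in no closed hemisphere, and the
  second case occurs.

  Orient $\Delta$, and mark each edge as convex, concave, or flat according to its dihedral
  angle. Around a vertex, the convex and concave edges correspond to the two kinds of turns of
  its link. Delete the flat edges. The vertices whose links are great circles become isolated.
  Each other vertex has at least four sign changes, by Segre's theorem. This contradicts
  Cauchy's lemma.
\end{proof}

Theorem~\ref{thm:main} is now proved. It settles the connectivity part of the generalized Baues
problem \cite{Santos06} for these point sets.

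\begin{corollary}
  The poset of proper subdivisions of $d+5$ points in general position in $\RR^d$ is connected.
\end{corollary}

\begin{proof}
  Each subdivision is refined by a triangulation, and two triangulations related by a flip refine
  a common proper subdivision.
\end{proof}

It would be interesting to decide whether this poset always has the homotopy type of the
boundary of the secondary polytope, which is a $3$-sphere.

\begin{remark}
  In Proposition~\ref{prop:rigid} it matters that the arms positively span a subspace. There are
  saddle spheres in $\Sph^3$ other than equators~\cite{Panina}, so the mere absence of convex
  points would not suffice. This is why we minimize $E+\varepsilon L$ instead of imposing the
  constraint $E=0$.
\end{remark}

\begin{remark}
  General position is used throughout, most seriously in Lemma~\ref{lem:margin}. There one plane
  is moved without changing the combinatorics of the arrangement. We do not know whether
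  Theorem~\ref{thm:main} holds for $d+5$ points in special position. The theorem of Azaola and
  Santos on $d+4$ points needs no such hypothesis.
\end{remark}

\end{document}
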